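\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{hypA}
\newenvironment{hypA}{\refstepcounter{hypA}\begin{itemize}\item[{\bf A\arabic{hypA}}]}{\end{itemize}}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
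\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bfeta}{\boldsymbol{\eta}}

\begin{document}

\title{Convergence and efficiency of online Expectation Maximization in Hidden Markov Models, with or without blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Block Online EM algorithm of Le Corff and Fort is known to converge when its $n$-th block has length of order $n^a$ with $a>1$. They left open the convergence of the online EM algorithm of Mongillo, Den\`eve and Capp\'e, which updates the parameter after every observation. This paper proves almost sure convergence for a family of algorithms containing both. For geometrically mixing data and a sufficient statistic with $p$ moments, the admissible block lengths are exactly $n^a$ with $a>1/(p-1)$, and the admissible step sizes $n^{-\alpha}$, $\alpha\le1$, are exactly those with $\alpha>1/p$. Under the Robbins--Monro conditions and with a Lipschitz M-step, the usual hypothesis on the critical values of the log-likelihood is removed. The particle version converges however slowly the number of particles tends to infinity. Finally, the averaged estimates are shown to have the first-order expansion of the maximum likelihood estimator.
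\end{abstract}

\section{Introduction}

In a hidden Markov model (HMM), a Markov chain $\{X_t\}$ is seen only through observations $\{Y_t\}$. Given the chain, the observations are independent and the law of $Y_t$ is determined by $X_t$. Such models are commonly fitted by the Expectation Maximization (EM) algorithm \cite{dlr}. For a curved exponential family, an iteration computes the smoothed expectation of a sufficient statistic and maps it to a new parameter. It therefore needs a pass over all the data, which a stream does not allow.

Online variants replace this pass by a running average. For independent observations, their convergence was proved in \cite{cm}. For HMM, an online EM (OEM) algorithm was introduced by Mongillo and Den\`eve \cite{md} and Capp\'e \cite{cappe}, and particle versions were given in \cite{cappe09,dds}. The smoothing recursion of OEM uses a parameter which changes at every step, so that OEM is not a standard stochastic approximation scheme. The analysis in \cite{cappe} treats a frozen parameter. Convergence is stated as an open problem in \cite{cappe,lf,ow}, and we know of no later proof. Convergence results do exist for a different method, recursive gradient ascent \cite{tadic,td}.

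The closest earlier work is that of Le Corff and Fort \cite{lf}. Their Block Online EM (BOEM) algorithm freezes the parameter on blocks of length $\lfloor cn^a\rfloor$. They prove that it converges to the stationary points of the limiting log-likelihood \cite[Theorem~4.4]{lf}, assuming that $a>1$, that the data are geometrically mixing, that the statistic has $p>2$ moments, and that the set of critical values has an empty interior. They also show that the averaged estimate has an error of order $T^{-1/2}$ after $T$ observations \cite[Theorem~5.2]{lf}. A particle BOEM algorithm is studied in \cite{lf2}.

The present paper treats BOEM and OEM together. It shows that blocks are unnecessary, which answers the question above in the framework of \cite{lf}. It determines the exact range of polynomial schedules for each moment assumption, removes the hypothesis on critical values when the M-step is Lipschitz, covers the particle OEM algorithm, and identifies the limiting law of the averaged estimates. Two restrictions of \cite{lf} remain: the parameter set is compact, and the statistic is bounded in the state variables. In particular, linear Gaussian models are not covered.

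The proof compares OEM with the exact smoother of a time-inhomogeneous HMM, which forgets at the same rate as a homogeneous one. The Lyapunov function of \cite{dlm,cm} is analysed there through the derivative of the M-step. We use instead a Lipschitz function which is a limiting form of the free energy of Neal and Hinton \cite{nh}, or equivalently the dual of the log-likelihood in the sense of Toland \cite{toland}. The noise condition and the level-set argument are classical \cite{kc,benaim,fm}. The idea of avoiding critical values through square-summable errors comes from the study of gradient methods \cite{bt}; see \cite{mairal,lyu} for majorization-minimization with surrogates built from single observations.

The algorithms are defined in Section~\ref{sec:algo} and specialized to finite state-spaces in Section~\ref{sec:appli}. Section~\ref{sec:conv} states the convergence results and Section~\ref{sec:rate} the efficiency result. Proofs are in Section~\ref{sec:proofs}, and two estimates for mixing sequences are in Appendix~\ref{sec:tech}.

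\section{The online EM algorithms}\label{sec:algo}

\subsection{Notations and model assumptions}

Let $\X$ and $\Y$ be Polish spaces, $\lambda$ a probability on $\X$, and $\Theta\subset\R^{d_\theta}$ a compact set. The model has transition densities $m_\theta(x,x')$ with respect to $\lambda$ and observation densities $g_\theta(x,y)$ such that
\begin{equation}\label{eq:exp}
\log m_\theta(x,x')+\log g_\theta(x',y)=L(S(x,x',y),\theta),\quad L(s,\theta)\eqdef\phi(\theta)+\ip{s}{\psi(\theta)},
\end{equation}
where $S$ takes values in $\R^d$. The M-step is a measurable map $\bar\theta:\R^d\to\Theta$ such that $\bar\theta(s)$ maximizes $L(s,\cdot)$. The observation process $\bY=\{Y_t\}_{t\in\mathbb Z}$ need not follow the model. For a fixed initial law $\chi$, the log-likelihood is
\[
\ell_T(\theta)\eqdef\log\int\chi(\rd x_0)\prod_{t=1}^Tm_\theta(x_{t-1},x_t)g_\theta(x_t,Y_t)\lambda(\rd x_t).
\]
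Any auxiliary randomness is contained in a $\sigma$-field $\mathcal H$ independent of $\bY$, and $\cF_t\eqdef\mathcal H\vee\sigma(Y_u,u\le t)$. The $\mathrm L_p$ norm is written $\|\cdot\|_p$.

\subsection{A family of online EM algorithms}

Fix deterministic block lengths $\tau_n\ge1$ and gains $\gamma_n\in(0,1]$. Set $T_n\eqdef\tau_1+\dots+\tau_n$ and $I_n\eqdef\{T_{n-1}+1,\dots,T_n\}$. For $t\in I_n$, the weight of $Y_t$ and the parameter used to process it are
\[
\eps_t\eqdef\gamma_n/\tau_n,\qquad\theta^{(t)}\eqdef\theta_{n-1}.
\]
Start from $\mathsf A_0=0$ and from an $\cF_0$-measurable parameter $\theta_0$ and law $\pi_0$. For $t\in I_n$, compute the predictor, the filter, the backward kernel and an auxiliary function:
\begin{align}
\mathsf p_t(\rd x')&=\int\pi_{t-1}(\rd x)m_{\theta^{(t)}}(x,x')\lambda(\rd x'),\qquad \pi_t(\rd x')\propto g_{\theta^{(t)}}(x',Y_t)\mathsf p_t(\rd x'),\label{eq:filter}\\
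B_t(x',\rd x)&\propto\pi_{t-1}(\rd x)m_{\theta^{(t)}}(x,x'),\nonumber\\
\mathsf A_t(x')&=\int B_t(x',\rd x)\big\{(1-\gamma_n\1_{t=T_{n-1}+1})\mathsf A_{t-1}(x)+\eps_tS(x,x',Y_t)\big\}.\nonumber
\end{align}
At the end of the block, set
\begin{equation}\label{eq:algo}
S_n\eqdef\pi_{T_n}(\mathsf A_{T_n})+r_n,\qquad\theta_n\eqdef\bar\theta(S_n).
\end{equation}
The $\cF_{T_n}$-measurable term $r_n$ is a Monte Carlo error, and it is zero for the exact algorithm. Finitely many M-steps may be skipped without affecting the proofs. As in \cite{lf}, the averaged estimate is
\[
\widetilde\theta_n\eqdef\bar\theta(\Sigma_n),\qquad\Sigma_n\eqdef T_n^{-1}\sum_{k=1}^n\tau_kS_k.
\]

The choice $\tau_n\equiv1$ gives the OEM algorithm \cite[Algorithm~1]{cappe}. When $\gamma_n\equiv1$, we also allow \emph{restarts}: before block $n$, the filter $\pi_{T_{n-1}}$ may be replaced by any $\cF_{T_{n-1}}$-measurable law. This gives the BOEM algorithm and its Monte Carlo version.

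The \emph{particle algorithm} \cite{cappe09,dds} has a deterministic number $N_t$ of particles at time $t$ and no restarts. It replaces $\mathsf p_t$, in the definition of $\pi_t$ in \eqref{eq:filter}, by the empirical measure $\hat{\mathsf p}_t$ of $N_t$ conditionally independent draws from $\mathsf p_t$. It then sets $S_n=\pi_{T_n}(\mathsf A_{T_n})$. The function $\mathsf A_t$ is needed only at the particles.

\section{Application to finite state-space HMM}\label{sec:appli}

Consider the Markov chain in Gaussian noise used in \cite{cappe,lf}. The states are $1,\dots,K$, the transition probabilities satisfy $q_{ij}\ge q_->0$, and $Y_t$ has law $\mathcal N(\mu_j,v)$ in state $j$. The means $\mu_j$ and the variance $v$ range over compact intervals, with $v>0$. The components of $S$ are $\1_{x=i,x'=j}$, $y\1_{x'=j}$ and $y^2$. Denote the corresponding coordinates of $s$ by $s_{ij}$, $s'_j$ and $s''$, and let $s_{\cdot j}=\sum_is_{ij}$. Up to a constant,
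\[
L(s,\theta)=\sum_{i,j}s_{ij}\log q_{ij}-\frac{\log v}2-\frac1{2v}\Big(s''-2\sum_j\mu_js'_j+\sum_j\mu_j^2s_{\cdot j}\Big).
\]
On the open set where all the $s_{ij}$ are positive, the maximizer is unique and locally Lipschitz. Indeed, each row of $q$ maximizes a strongly concave function on a convex set, $\mu_j$ is the projection of $s'_j/s_{\cdot j}$ on its interval, and $v$ is the projection of the bracket on its interval. This open set contains the set $\cS$ of A\ref{A:model} below, since each $s_{ij}$ is nonnegative and not identically zero on the set $\cC$ defined there.

Theorem~\ref{th:conv}(ii) thus gives the following. Let $\bY$ be stationary and geometrically $\beta$-mixing, with a finite moment of order greater than $4$. Then OEM converges almost surely to the set of fixed points of the limiting EM algorithm, for every initial value and all nonincreasing steps with $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. Nothing is assumed about these fixed points, and stability of the iterates is not assumed either.

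\section{Convergence of the online EM algorithms}\label{sec:conv}

\subsection{Assumptions}

Let $\xi$ and $\xi'$ have law $\lambda$, with $\xi,\xi',\bY$ independent. Let $\cC$ be the closed convex hull of the support of the law of $S(\xi,\xi',Y_0)$.

\begin{hypA}\label{A:model}
Equation \eqref{eq:exp} holds with $\phi,\psi$ continuous and $S$ measurable. For every $s$ in the relative interior $\cS$ of $\cC$, the maximizer of $L(s,\cdot)$ is unique.
\end{hypA}
By compactness of $\Theta$, the map $\bar\theta:\R^d\to\Theta$ is then continuous at each point of $\cS$. In \cite{lf}, uniqueness is required on an open set containing the convex hull $\cC'$ of the range of $S$. This is stronger: the convex set $\cC'\cap\cC$ has closure $\cC$, so it contains $\cS$.

\begin{hypA}\label{A:moment}
\hspace{-0.15cm}-($p$) $\bY$ is stationary and ergodic. There is a measurable $V\ge1$ such that $|S(x,x',y)|\le V(y)$ and $\E[V(Y_0)^p]<\infty$.
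\end{hypA}
No lower bound on $m_\theta$ is listed, because the form of strong mixing that we need already follows from \eqref{eq:exp} and A\ref{A:moment}; see Lemma~\ref{lem:forget}.

\begin{hypA}\label{A:steps}
The sequence $\{\eps_t\}$ is nonincreasing and $\sum_t\eps_t=\sum_n\gamma_n=\infty$.
\end{hypA}

Let $\beta(n)\eqdef\E\big[\sup_{A\in\sigma(Y_u,u\ge n)}|\PP(A|\cF_0)-\PP(A)|\big]$ be the usual $\beta$-mixing coefficient. It is the one that enters Berbee's coupling lemma, on which both \cite{lf} and this paper rely.

\begin{hypA}\label{A:mix}
With $p$ as in A\ref{A:moment}, one of the following holds.
\begin{enumerate}[(a)]
\item $\sup_tt\eps_t<\infty$.
\item $\beta(n)$ decreases geometrically, and $\sum_t\eps_t^q<\infty$ for some $q\in(1,p)$.
\end{enumerate}
\end{hypA}
Condition (a) covers OEM with $\gamma_n=1/n$ and BOEM with geometrically growing blocks, without any mixing and with $p=1$. For BOEM with $\tau_n\asymp n^a$ we have $\eps_t\asymp t^{-a/(a+1)}$, so the summability in (b) means $a>1/(p-1)$. For OEM with $\gamma_n=n^{-\alpha}$ it means $\alpha>1/p$.

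\subsection{The limiting EM algorithm}

Under A\ref{A:model} and A\ref{A:moment}-(1), the following limits exist, are continuous in $\theta$, and do not depend on $\chi$ (see Section~\ref{sec:pf:lyap}):
\[
\ell(\theta)\eqdef\lim_T\frac1T\E[\ell_T(\theta)],\qquad
\bar S(\theta)\eqdef\lim_T\frac1T\sum_{t=1}^T\E\big[\E^\chi_\theta[S(X_{t-1},X_t,Y_t)|Y_{1:T}]\big].
\]
The inner expectation is computed in the model with parameter $\theta$. These are the limiting log-likelihood and the limiting E-step of \cite{cappe,lf}. The fixed points of the limiting EM algorithm form the set
\[
\cL\eqdef\{\theta\in\Theta:\ \bar\theta(\bar S(\theta))=\theta\}.
\]
At an interior point of $\Theta$ near which $\phi$ and $\psi$ are continuously differentiable, $\nabla\ell(\theta)=\nabla\phi(\theta)+\mathrm D\psi(\theta)^\top\bar S(\theta)$. Such a point is therefore a zero of $\nabla\ell$ if it lies in $\cL$.

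\begin{proposition}\label{prop:lyap}
Assume A\ref{A:model} and A\ref{A:moment}-(1). There is a Lipschitz function $F:\R^d\to\R$ with the following properties, where $\theta=\bar\theta(s)$ and $\Delta(s)\eqdef\ell(\theta)-F(s)$.
\begin{enumerate}[(i)]
\item $\Delta(s)\ge0$. If $\Delta(s)=0$, then $L(s,\cdot)=L(\bar S(\theta),\cdot)$ and $\theta\in\cL$.
\item $F\big(s+\gamma(\bar S(\theta)-s)\big)\ge F(s)+\gamma\Delta(s)$ for all $\gamma\in[0,1]$.
\end{enumerate}
\end{proposition}

\subsection{Almost sure convergence}

\begin{theorem}\label{th:conv}
Let $p\ge1$. Assume A\ref{A:model}, A\ref{A:moment}-($p$), A\ref{A:steps}, A\ref{A:mix} and one of the following.
\begin{enumerate}[(i)]
\item $r_n\to0$ a.s., and $\ell(\cL)$ has an empty interior.
\item $\sum_n|r_n|^2<\infty$ a.s., A\ref{A:mix}(b) holds with $q=2$, and each point of $\cS$ has a neighborhood in $\R^d$ on which $\psi\circ\bar\theta$ is Lipschitz.
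\end{enumerate}
Then, almost surely, $\ell(\theta_n)$ has a random limit $w_\star$, and the limit points of $\{\theta_n\}$ form a connected subset of $\{\theta\in\cL:\ell(\theta)=w_\star\}$. In particular, $\theta_n$ converges if $\cL$ is countable.
\end{theorem}

The convergence theorem of \cite{lf} is case (i) with $\gamma_n\equiv1$ and $q=2$. Indeed, the Monte Carlo assumption made there gives $\|r_n\|_p=O(n^{-(a+1)/2})$. For OEM, $q=2$ is the whole range of step sizes proposed in \cite{cappe}. We do not know whether the hypothesis on $\ell(\cL)$ can be removed outside case (ii).

The next result shows that the range of schedules is optimal, endpoint included.

\begin{proposition}\label{prop:sharp}
Let $p>1$. There are a model and a geometrically $\beta$-mixing process which satisfy A\ref{A:model} and A\ref{A:moment}-($p$), for which $\cL$ is a single point, and such that $\theta_n$ almost surely fails to converge to $\cL$ in both of the following cases:
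\begin{enumerate}[(i)]
\item the exact BOEM algorithm with $\tau_n\asymp n^a$ and $0<a\le1/(p-1)$;
\item the exact OEM algorithm with $\gamma_n=n^{-\alpha}$ and $0<\alpha\le1/p$.
\end{enumerate}
\end{proposition}

For general state-spaces, the Monte Carlo error can be controlled without any rate on the number of particles.

\begin{theorem}\label{th:particle}
Assume A\ref{A:model}--\ref{A:mix}, that $\ell(\cL)$ has an empty interior, and that $0<\inf m_\theta(x,x')\le\sup m_\theta(x,x')<\infty$, the bounds being taken over $\theta,x,x'$. If $N_t\to\infty$, the conclusions of Theorem~\ref{th:conv} hold for the particle algorithm.
\end{theorem}

\section{Rate of convergence of the averaged algorithms}\label{sec:rate}

We now work on the event $\Omega_\star\eqdef\{\theta_n\to\theta_\star\}$, for a given $\theta_\star\in\cL$.

\begin{hypA}\label{A:poly}
The sequence $\{\tau_n\}$ is nondecreasing, $\eps_t\asymp t^{-\alpha}$ for some $\alpha\in(1/2,1)$, and $\|r_n\|_p=O(\gamma_n^{1/2}T_n^{-1/2-c_0})$ for some $c_0\in(0,1/2)$.
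\end{hypA}
For BOEM this allows every $a>1$, with the Monte Carlo condition of \cite{lf} taken with a strict inequality on its exponent.

\begin{hypA}\label{A:local}
The point $\theta_\star$ is interior to $\Theta$. Near $\theta_\star$, the functions $\phi$ and $\psi$ are $C^3$ and $\bar S$ has a Lipschitz derivative. The matrix $J\eqdef-\nabla^2\ell(\theta_\star)$ is positive definite.
\end{hypA}
The condition on $\bar S$ is automatic when $p\ge3$; see Section~\ref{sec:pf:lyap}.

\begin{theorem}\label{th:rate}
Let $p>2$. Assume A\ref{A:model}, A\ref{A:moment}-($p$), A\ref{A:steps}, A\ref{A:mix}(b), A\ref{A:poly} and A\ref{A:local}, and that either $p\ge3$ or $\gamma_n\equiv1$. There is $c>0$ such that, almost surely on $\Omega_\star$,
\begin{equation}\label{eq:rate}
\widetilde\theta_n-\theta_\star=T_n^{-1}J^{-1}\nabla\ell_{T_n}(\theta_\star)+O(T_n^{-1/2-c}).
\end{equation}
The average $T_n^{-1}\sum_{k\le n}\tau_k\theta_k$ satisfies the same expansion. The limit $\mathcal I\eqdef\lim_TT^{-1}\mathrm{Cov}(\nabla\ell_T(\theta_\star))$ exists. If $\PP(\Omega_\star)>0$, then under $\PP(\cdot|\Omega_\star)$,
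\[
\sqrt{T_n}\,(\widetilde\theta_n-\theta_\star)\Longrightarrow\mathcal N(0,J^{-1}\mathcal IJ^{-1}).
\]
\end{theorem}

The leading term of \eqref{eq:rate} is that of the batch maximum likelihood estimator, and it does not depend on the schedule. Suppose that the model is well specified with true parameter $\theta_\star$, and that the information identity $\mathcal I=J$ holds, as it does under the conditions of \cite{dmr}. Then the limiting covariance is the inverse Fisher information, so averaged OEM and averaged BOEM are both asymptotically efficient.

\section{Proofs}\label{sec:proofs}

The letters $C$ and $c$ denote positive deterministic constants which may change at each appearance, and $C_\star$ denotes a finite random constant.

Let $E$ be the linear span of $\psi(\Theta)$, let $R\eqdef1+\max|\psi|$, and let $\B\eqdef\{\eta\in E:|\eta|\le R\}$. Write $\eta_n\eqdef\psi(\theta_n)$, $\eta^{(t)}\eqdef\psi(\theta^{(t)})$ and $V_t\eqdef V(Y_t)$. Fix $y_\circ$ with $V(y_\circ)<\infty$ and set $\rho\eqdef1-e^{-2RV(y_\circ)}$. Define
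\[
U_t\eqdef\sum_{j\in\mathbb Z}\rho^{|t-j|}V_j,\quad
\omega_t(h)\eqdef V_t\sum_{j\in\mathbb Z}\rho^{|t-j|}\min(1,hV_j),\quad
\zeta_u\eqdef\sum_{t\ge1}\rho^{|t-u|}\eps_tV_t.
\]
Then $\omega_t(h)\le CV_t\min(1,hU_t)$, and $\E\,\omega_0(h)\to0$ as $h\to0$.

Given integers $a<b$, a law $\chi$ and any sequence $\bfeta=\{\eta^{(j)}\}$ in $\B$, consider the probability
\begin{equation}\label{eq:Q}
Q(\rd x_{a:b})\propto\chi(\rd x_a)\prod_{j=a+1}^be^{\ip{\eta^{(j)}}{S(x_{j-1},x_j,Y_j)}}\lambda(\rd x_j).
\end{equation}
Let $\Phi^{\chi,\bfeta}_{t|a:b}$ be the expectation of $S(X_{t-1},X_t,Y_t)$ under $Q$. The following lemma is the standard forgetting argument (see \cite{cmr,dmr,lf}), applied with a varying parameter.

\begin{lemma}\label{lem:forget}
Let $a'\le a<t\le b\le b'$. If two sequences $\bfeta,\bfeta'$ differ by at most $h$ at each index in $(a,b]$, then
\[
\big|\Phi^{\chi,\bfeta}_{t|a:b}-\Phi^{\chi',\bfeta'}_{t|a':b'}\big|\le C(\rho^{t-a}+\rho^{b-t})V_t+C\omega_t(h).
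\]
The term $\rho^{t-a}$ can be dropped when $(a,\chi)=(a',\chi')$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\ip{\eta}{S(x,x',y)-S(x,x',y_\circ)}$ does not depend on $x$ when $\eta\in\psi(\Theta)$. By linearity, the same is true for $\eta\in E$. Each factor in \eqref{eq:Q} is thus a function of $(x_j,Y_j)$ times $\exp\ip{\eta^{(j)}}{S(x_{j-1},x_j,y_\circ)}$, and the latter lies between $e^{-RV(y_\circ)}$ and $e^{RV(y_\circ)}$. Hence $Q$ is the law of a Markov chain each of whose forward and backward kernels dominates $1-\rho$ times a probability. These kernels contract total variation by the factor $\rho$.

Changing $(a',\chi')$ to $(a,\chi)$ leaves the forward kernels after time $a$ unchanged, so it costs $C\rho^{t-a}V_t$. Changing $b'$ to $b$ leaves the backward kernels before time $b$ unchanged, so it costs $C\rho^{b-t}V_t$.

Finally, change the parameters one index $j$ at a time. This multiplies $Q$ by a function of $(x_{j-1},x_j)$ with values in $[e^{-2hV_j},e^{2hV_j}]$. The law of this pair moves by at most $\min(1,2hV_j)$ in total variation, and the kernels leading away from the pair are unchanged. The cost is at most $CV_t\rho^{|t-j|}\min(1,hV_j)$, and we sum over $j$.
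\end{proof}

For a constant sequence $\eta$, let $\sS_t(\eta)$ be the limit of $\Phi^{\chi,\eta}_{t|a:b}$ as $a\to-\infty$ and $b\to\infty$, and let $\ms(\eta)\eqdef\E\,\sS_0(\eta)$. By the lemma,
\begin{equation}\label{eq:modulus}
|\sS_t(\eta)|\le V_t,\qquad|\sS_t(\eta)-\sS_t(\eta')|\le C\omega_t(|\eta-\eta'|).
\end{equation}
Hence $\ms$ is continuous on $\B$, and it is Lipschitz if $p\ge2$.

\subsection{Proof of Proposition~\ref{prop:lyap}}\label{sec:pf:lyap}

\textit{The limiting log-likelihood.} Let $\Lambda_T(\eta)$ be $T^{-1}$ times the expected logarithm of the normalizing constant in \eqref{eq:Q}, for $a=0$, $b=T$ and the constant sequence $\eta$. It is convex and vanishes at $0$. Its derivative in a direction $u\in E$ is $\ip{\ms_T(\eta)}{u}$, where $\ms_T(\eta)\eqdef T^{-1}\sum_{t=1}^T\E\,\Phi^{\chi,\eta}_{t|0:T}$. Lemma~\ref{lem:forget} gives $\sup_\B|\ms_T-\ms|\le C/T$. So $\Lambda_T$ converges on $\B$ to a convex $C^1$ function $\Lambda$, whose derivative in the direction $u$ is $\ip{\ms(\eta)}{u}$. Consequently
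\[
\bar S=\ms\circ\psi,\qquad\ell=\phi+\Lambda\circ\psi.
\]
This gives the formula for $\nabla\ell$ and, by convexity, the EM inequality
\begin{equation}\label{eq:EM}
\ell(\theta')-\ell(\theta)\ge L(\bar S(\theta),\theta')-L(\bar S(\theta),\theta).
\end{equation}

Suppose for a moment that $p\ge3$. The second derivatives of $\Phi^{\chi,\eta}_{t|0:T}$ in $\eta$ are sums of third central moments under $Q$. For times $t_1\le t_2\le t_3$, such a moment is a covariance across the larger of the two gaps. It is therefore at most $CV_{t_1}V_{t_2}V_{t_3}\rho^{(t_3-t_1)/2}$. The first derivatives are sums of covariances and are bounded in the same way. The first two derivatives of $\ms_T$ are thus bounded uniformly in $T$, and $\ms$ has a Lipschitz derivative by the Arzel\`a--Ascoli theorem.

\medskip
\textit{A compact subset of $\cS$.} Set $c_t\eqdef e^{-2R(V_{t-1}+V_t+V_{t+1})}$ and $\sigma_t\eqdef\int S(\cdot,\cdot,Y_t)\,\rd\lambda^{\otimes2}$. Let $a+2\le t<b$. Under $Q$, conditionally on the other coordinates, $(X_{t-1},X_t)$ has a density at least $c_t$ with respect to $\lambda^{\otimes2}$. Therefore, almost surely,
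\begin{equation}\label{eq:interior}
\Phi^{\chi,\bfeta}_{t|a:b}\in c_t\sigma_t+(1-c_t)\cC\quad\text{for all }\chi,\bfeta.
\end{equation}
This passes to limits in $a$ and $b$, since $\cC$ is closed.

The point $\E[c_0\sigma_0]/\E[c_0]$ is the mean of a law equivalent to that of $S(\xi,\xi',Y_0)$. It lies in $\cS$, since otherwise this law would be carried by a supporting hyperplane which does not contain $\cC$. It follows that
\[
\cK\eqdef\{s\in\E[c_0\sigma_0]+(1-\E c_0)\,\cC:\ |s|\le\E V_0\}
\]
is a compact convex subset of $\cS$. Taking expectations in \eqref{eq:interior} gives $\bar S(\Theta)\subset\cK$.

\medskip
\textit{The Lyapunov function.} Define
\[
G(s)\eqdef\max_{\theta\in\Theta}L(s,\theta),\qquad H(s)\eqdef\min_{\eta\in\B}\{\Lambda(\eta)-\ip s\eta\},\qquad F\eqdef G+H.
\]
The function $G$ is convex, $H$ is concave, and both are $R$-Lipschitz. With $\theta=\bar\theta(s)$ and $\eta=\psi(\theta)$, we have $\Delta(s)=\Lambda(\eta)-\ip s\eta-H(s)\ge0$.

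If $\Delta(s)=0$, then $\eta$ is a minimizer interior to $\B$, so $s-\bar S(\theta)$ is orthogonal to $E$. Hence $L(s,\cdot)=L(\bar S(\theta),\cdot)$. As $\bar S(\theta)\in\cS$, the maximizer is unique and $\theta\in\cL$. This proves (i).

By convexity of $\Lambda$, $H(\bar S(\theta))=\Lambda(\eta)-\ip{\bar S(\theta)}\eta=\ell(\theta)-L(\bar S(\theta),\theta)$. For $s'=(1-\gamma)s+\gamma\bar S(\theta)$, this yields
\[
F(s')\ge L(s',\theta)+(1-\gamma)H(s)+\gamma H(\bar S(\theta))=(1-\gamma)F(s)+\gamma\ell(\theta),
\]
which is (ii).\qed

\subsection{Decomposition of the algorithm}\label{sec:decomp}

Throughout this subsection, A\ref{A:model}--\ref{A:mix} hold and $r_n\to0$ a.s. For $t\in I_k$ and $k\le n$, let $w_{t,n}\eqdef\eps_t\prod_{j=k+1}^n(1-\gamma_j)$. By A\ref{A:steps}, $\sum_{t\le T_n}w_{t,n}\to1$.

\medskip
\textit{Windows.} Let $1/\delta$ be a positive integer. Set $n_0=1$, and let $n_{i+1}$ be the first $n$ such that $\gamma_{n_i+1}+\dots+\gamma_n\ge\delta$. The window $W_i\eqdef\{T_{n_i}+1,\dots,T_{n_{i+1}}\}$ has total weight $\sum_{t\in W_i}\eps_t\le2$. For $n_i\le n\le n_{i+1}$, write $\sum_{(i,n)}$ for the sum over $T_{n_i}<t\le T_n$, and set
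\[
\gamma_{i,n}\eqdef\sum\nolimits_{(i,n)}w_{t,n}=1-\prod_{k=n_i+1}^n(1-\gamma_k),\qquad\bar\gamma_i\eqdef\gamma_{i,n_{i+1}}.
\]
Then $\gamma_{i,n}\le\delta$ for $n<n_{i+1}$, and $\delta/2\le\bar\gamma_i\le1$. Unless stated otherwise, constants $C$ do not depend on $\delta$. The ratio $w_{t,n}/\eps_t$ lies in $[0,1]$ and is nondecreasing in $t$. Summation by parts therefore gives, for any sequence $\{z_t\}$,
\begin{equation}\label{eq:abel}
\Big|\sum\nolimits_{(i,n)}w_{t,n}z_t\Big|\le2\max_{v\in W_i}\Big|\sum_{t\in W_i,\,t\le v}\eps_tz_t\Big|.
\end{equation}

In the spirit of \cite{kc}, call $\{z_t\}$ \emph{negligible} if
\[
\lim_{u\to\infty}\ \sup\Big\{\Big|\sum_{t=u+1}^v\eps_tz_t\Big|:\ v>u,\ \sum_{t=u+1}^v\eps_t\le2\Big\}=0.
\]
A negligible sequence satisfies $\sum_{t\le T_n}w_{t,n}z_t\to0$. Indeed, by \eqref{eq:abel}, this sum equals $1-\gamma_{i,n}$ times its value at $n_i$, plus $o(1)$, and $1-\bar\gamma_i\le1-\delta/2$.

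\begin{lemma}\label{lem:avg}
Let $Z_t=f(\{Y_{t+j}\}_{j\in\mathbb Z})$ satisfy $|Z_t|\le CV_t$. Suppose that for every $k\ge1$, $Z_t$ is within $C\rho^kV_t$ of a function of $Y_{t-k:t+k}$. Then $\{Z_t-\E Z_0\}$ is a.s.\ negligible. Moreover, almost surely, $\zeta_u\to0$ and $\{\sS_t(\eta)-\ms(\eta)\}$ is negligible uniformly in $\eta\in\B$.
\end{lemma}

\begin{proof}
Under A\ref{A:mix}(a), the partial sums of $Z_t-\E Z_0$ are $o(t)$ by the ergodic theorem. The first claim follows by summation by parts, because
\[
\sum_{t=u+1}^{v-1}t(\eps_t-\eps_{t+1})\le u\eps_{u+1}+\sum_{t=u+1}^{v}\eps_t\le C.
\]
Under A\ref{A:mix}(b), $\sum_t\PP(V_t>\eps_t^{-q/p})\le C\sum_t\eps_t^q<\infty$. So $Z_t$ eventually equals $Z_t\1\{V_t\le\eps_t^{-q/p}\}$. The mean of this variable tends to $\E Z_0$, and Lemma~\ref{lem:kc} applies to it with $\kappa=q/p$.

Taking $Z_t=V_t$ and $v=u+1$ gives $\eps_tV_t\to0$, and hence $\zeta_u\to0$. The first claim also applies to $\sS_t(\eta)$ and to $\omega_t(h)$. Uniformity in $\eta$ follows from \eqref{eq:modulus}, by using a finite $h$-net of $\B$ and letting $h\to0$.
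\end{proof}

\textit{Comparison with an exact smoother.} Let $\bfeta$ now be the sequence produced by the algorithm. Without restarts, $\pi_u$ is the last marginal of \eqref{eq:Q} on $[0,u]$ with $\chi=\pi_0$, and the $B_t$ are its backward kernels. Iterating the recursion for $\mathsf A_t$ gives
\[
\pi_{T_n}(\mathsf A_{T_n})=\sum_{t\le T_n}w_{t,n}\Phi^{\pi_0,\bfeta}_{t|0:T_n}.
\]
With restarts, the same formula holds with the smoother on $[T_{n-1},T_n]$. Define
\[
\Phi_t\eqdef\lim_{b\to\infty}\Phi^{\pi_0,\bfeta}_{t|0:b},\qquad\hat S_n\eqdef\sum_{t\le T_n}w_{t,n}\Phi_t,\qquad e_n\eqdef S_n-\hat S_n.
\]
The variable $\Phi_t$ depends on the future, so we shall only bound it pathwise. In both cases, Lemma~\ref{lem:forget} gives
\begin{equation}\label{eq:hat}
\hat S_n=(1-\gamma_n)\hat S_{n-1}+\sum_{t\in I_n}\eps_t\Phi_t,\qquad|e_n|\le|r_n|+C(\zeta_{T_{n-1}}+\zeta_{T_n}).
\end{equation}
It also shows that, if $0\le a<t\le b$ and $|\eta^{(j)}-\eta|\le h$ for $a<j\le b$, then
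\begin{equation}\label{eq:freeze}
|\Phi_t-\sS_t(\eta)|\le C(\rho^{t-a}+\rho^{b-t})V_t+C\omega_t(h).
\end{equation}
Apply Lemma~\ref{lem:avg} to $c_t$, $c_t\sigma_t$ and $V_t$. Together with \eqref{eq:interior} and \eqref{eq:hat}, this shows that
\begin{equation}\label{eq:stable}
\mathrm{dist}(S_n,\cK)\to0\quad\text{a.s.}
\end{equation}

For $n_i\le n\le n_{i+1}$, define $e_{i,n}$ by
\begin{equation}\label{eq:window}
S_n=S_{n_i}+\gamma_{i,n}\big(\bar S(\theta_{n_i})-S_{n_i}\big)+e_{i,n}.
\end{equation}
By \eqref{eq:hat}, $e_{i,n}=\sum_{(i,n)}w_{t,n}\{\Phi_t-\ms(\eta_{n_i})\}+e_n-(1-\gamma_{i,n})e_{n_i}$. Introduce
\begin{align*}
M_i&\eqdef\max_{n_i\le n<n_{i+1}}|\eta_n-\eta_{n_i}|,\qquad
\mathsf n_i\eqdef\max_{v\in W_i}\Big|\sum_{t\in W_i,\,t\le v}\eps_t\{\sS_t(\eta_{n_i})-\ms(\eta_{n_i})\}\Big|,\\
\xi_i&\eqdef\mathsf n_i+\max_{n_i\le n\le n_{i+1}}(|r_n|+\zeta_{T_{n-1}}+\zeta_{T_n}).
\end{align*}
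Using \eqref{eq:freeze} with $(a,b]=W_i$, and then \eqref{eq:abel} and Lemma~\ref{lem:avg}, we obtain
\begin{equation}\label{eq:err}
|e_{i,n}|\le C\sum\nolimits_{(i,n)}w_{t,n}\,\omega_t(M_i)+C\xi_i,\qquad\xi_i\to0\quad\text{a.s.}
\end{equation}

Below, $o(1)$ tends to zero as $i\to\infty$, uniformly over the $n$ considered, and $\epsilon(\delta)$ denotes any quantity which tends to zero with $\delta$. Since $\omega_t\le CV_t$, equations \eqref{eq:window} and \eqref{eq:err} give $|S_n-S_{n_i}|\le C\delta+o(1)$ for $n_i\le n<n_{i+1}$. By \eqref{eq:stable}, any function $f$ on $\R^d$ which is continuous at each point of $\cK$ satisfies
\begin{equation}\label{eq:slow}
\max_{n_i\le n<n_{i+1}}|f(S_n)-f(S_{n_i})|\le\epsilon(\delta)+o(1).
\end{equation}
This applies to $F$, $\Delta$, $\ell\circ\bar\theta$ and $\psi\circ\bar\theta$. In particular $M_i\le\epsilon(\delta)+o(1)$. Inserting this in \eqref{eq:err} and applying Lemma~\ref{lem:avg} to $\omega_t(h)$, for rational $h$, yields
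\begin{equation}\label{eq:coarse}
|e_{i,n}|\le\gamma_{i,n}\epsilon(\delta)+o(1),\qquad n_i\le n\le n_{i+1}.
\end{equation}

Square-summable weights give a finer bound.

\begin{lemma}\label{lem:fine}
Suppose that A\ref{A:mix}(b) holds with $q=2$, and let $2\le\nu<p$. There are variables $\xi'_i=\xi_i+\mathsf n'_i$, with $\mathsf n'_i\ge0$, such that almost surely, for large $i$ and $n_i\le n\le n_{i+1}$,
\begin{equation}\label{eq:fine}
|e_{i,n}|\le C(\gamma_{i,n}+\delta)M_i+C\xi'_i.
\end{equation}
Moreover, $\|\mathsf n_i\|_\nu^2+\|\mathsf n'_i\|_\nu^2\le C\sum_{t\in W_i}\eps_t^2$ and $\|\zeta_u\|_p^2\le C\sum_{t\ge1}\rho^{|t-u|}\eps_t^2$.
\end{lemma}

\begin{proof}
Let $b_t\eqdef\eps_t^{-1/(2(p-1))}$ and
\[
Z_t\eqdef\sum_j\rho^{|t-j|}(V_t\wedge b_t)(V_j\wedge b_t),\qquad Z'_t\eqdef\sum_j\rho^{|t-j|}V_j\1\{V_j>b_t\}.
\]
Distinguishing the cases $V_t>b_t$, $V_t\le b_t<V_j$ and $V_t\vee V_j\le b_t$ shows that $\omega_t(h)\le hZ_t+CZ'_t$. Lemma~\ref{lem:kc} applies to $Z_t$ with $\kappa=1/(p-1)$ and moment exponent $p/2$. Hence $\sum_{(i,n)}w_{t,n}Z_t\le C\gamma_{i,n}+o(1)$. Now \eqref{eq:fine} follows from \eqref{eq:err}, with $\mathsf n'_i\eqdef\sum_{t\in W_i}\eps_tZ'_t$.

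We have $\E Z'_t\le Cb_t^{1-p}=C\eps_t^{1/2}$. By the Cauchy--Schwarz inequality, $(\E\,\mathsf n'_i)^2\le C\sum_{t\in W_i}\eps_t^2$. Lemma~\ref{lem:max}(i) gives the required bounds on $\mathsf n'_i-\E\,\mathsf n'_i$ and on $\mathsf n_i$, since $\eta_{n_i}$ is $\cF_{T_{n_i}}$-measurable. The bound on $\zeta_u$ follows from the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

\textit{Step 1: in case (ii), $\ell(\theta_n)$ converges.} The vector $\psi(\bar\theta(z))$ is a subgradient of $G$ at $z$. By compactness, it is a Lipschitz function of $z$ on the $2\delta_0$-neighborhood of $\cK$, for some $\delta_0>0$. It is therefore the gradient of $G$ there. Let $\mathcal U$ be the open $\delta_0$-neighborhood of $\cK$. This set is convex, and it contains $S_n$ for large $n$.

Fix a large $i$. Write $s=S_{n_i}$, $\theta=\theta_{n_i}$, $s'=S_{n_{i+1}}$, $\theta'=\theta_{n_{i+1}}$, $e=e_{i,n_{i+1}}$ and $u=\bar S(\theta)-s$. The function
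\[
D(z)\eqdef G(z)-L(z,\theta)
\]
is convex and nonnegative, vanishes at $s$, and has gradient $\psi(\bar\theta(z))-\psi(\theta)$ on the $2\delta_0$-neighborhood. Choose $K$ larger than $2R/\delta_0$ and than the Lipschitz constant of this gradient. For $z\in\mathcal U$,
\[
0\le D\big(z-K^{-1}\nabla D(z)\big)\le D(z)-|\nabla D(z)|^2/(2K).
\]
Thus $|\nabla D|^2\le2KD$ on $\mathcal U$, and $\sqrt D$ is Lipschitz there.

Let $d\eqdef D(s+\bar\gamma_iu)^{1/2}$. For $n_i\le n<n_{i+1}$, convexity gives $D(s+\gamma_{i,n}u)\le(\delta/\bar\gamma_i)d^2$. By \eqref{eq:window} and \eqref{eq:fine},
\[
|\eta_n-\eta_{n_i}|=|\nabla D(S_n)|\le C(\delta/\bar\gamma_i)^{1/2}d+C\delta M_i+C\xi'_i.
\]
For small $\delta$, it follows that $M_i\le C(\delta/\bar\gamma_i)^{1/2}d+C\xi'_i$. As $\delta\le2\bar\gamma_i\le2$, \eqref{eq:fine} then gives $|e|\le C\sqrt\delta\,d+C\xi'_i$. Since $d\le D(s')^{1/2}+C|e|$, we obtain, again for small $\delta$,
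\begin{equation}\label{eq:e2}
|e|^2\le C\delta D(s')+C\xi_i'^2.
\end{equation}

Next, $D(s')=L(s',\theta')-L(s',\theta)$, where $s'=(1-\bar\gamma_i)s+\bar\gamma_i\bar S(\theta)+e$. Using $L(s,\theta')\le L(s,\theta)$ and \eqref{eq:EM},
\begin{align*}
D(s')&\le\bar\gamma_i\{\ell(\theta')-\ell(\theta)\}+\ip e{\nabla D(s')}\\
&\le\bar\gamma_i\{\ell(\theta')-\ell(\theta)\}+D(s')/2+K|e|^2.
\end{align*}
Combined with \eqref{eq:e2}, this shows that for small $\delta$,
\[
\ell(\theta_{n_{i+1}})\ge\ell(\theta_{n_i})-C\delta^{-1}\xi_i'^2.
\]
Each index $n$ lies in at most two of the ranges $[n_i,n_{i+1}]$. Lemma~\ref{lem:fine} and the summability of $\eps_t^2$ and $|r_n|^2$ therefore give $\sum_i\xi_i'^2<\infty$ a.s. Since $\ell$ is bounded, $\ell(\theta_{n_i})$ converges. This holds for all small $\delta$, so $\ell(\theta_n)$ converges by \eqref{eq:slow}.

\medskip
\textit{Step 2: in both cases, $F(S_n)$ converges.} Proposition~\ref{prop:lyap}, \eqref{eq:window} and \eqref{eq:coarse} give
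\begin{equation}\label{eq:ascent}
F(S_{n_{i+1}})\ge F(S_{n_i})+\bar\gamma_i\{\Delta(S_{n_i})-\epsilon(\delta)\}-o(1).
\end{equation}
Let $\cK_0$ be the compact set of limit points $s$ of $\{S_n\}$ such that $\Delta(s)=0$. On $\cK_0$ we have $F=\ell\circ\bar\theta$. So $F(\cK_0)$ is contained in $\ell(\cL)$, and in case (ii) it has at most one point, by Step 1. In both cases it is compact with an empty interior.

Suppose that $F(S_n)$ does not converge. Choose $v_1<v_2$ strictly between its lower and upper limits, with $[v_1,v_2]$ disjoint from $F(\cK_0)$. By compactness, $\Delta(S_n)$ is bounded away from zero along the large $n$ with $F(S_n)\in[v_1,v_2]$. Let $v\eqdef(v_2-v_1)/3$. By \eqref{eq:slow} and \eqref{eq:ascent}, for small $\delta$ and large $i$:
\begin{enumerate}[(a)]
\item $|F(S_n)-F(S_{n_i})|\le v$ for $n_i\le n<n_{i+1}$;
\item $F(S_{n_{i+1}})\ge F(S_{n_i})-v$;
\item $F(S_{n_{i+1}})\ge F(S_{n_i})$ whenever $F(S_{n_i})\in[v_1,v_2]$.
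\end{enumerate}
By (a), $F(S_{n_i})\ge v_2-v$ for some large $i$. By (b) and (c), this inequality persists for all later $i$. Then (a) gives $\liminf F(S_n)\ge v_2-2v>v_1$, a contradiction.

\medskip
\textit{Step 3: the limit points.} Since $\bar\gamma_i\ge\delta/2$, Step 2 and \eqref{eq:ascent} give $\limsup_i\Delta(S_{n_i})\le\epsilon(\delta)$. Using \eqref{eq:slow} and letting $\delta\to0$, we get $\Delta(S_n)\to0$. Hence $\ell(\theta_n)=F(S_n)+\Delta(S_n)$ converges. By \eqref{eq:stable} and Proposition~\ref{prop:lyap}(i), the limit points of $\{\theta_n\}$ lie in $\cL$.

Let $\Pi$ be the orthogonal projection on $E$. Proposition~\ref{prop:lyap}(i) also gives $\Pi(\bar S(\theta_n)-S_n)\to0$. From \eqref{eq:window} and \eqref{eq:coarse}, letting $\delta\to0$, we deduce that $\Pi(S_n-S_{n-1})\to0$. The function $L(s,\cdot)$ depends only on $\Pi s$ and has a unique maximizer for $s\in\cK$, so $\theta_n-\theta_{n-1}\to0$. A bounded sequence with vanishing increments has a connected set of limit points.\qed

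\subsection{Proof of Proposition~\ref{prop:sharp}}

The example uses clusters of logarithmic length, a familiar obstruction to strong laws under geometric mixing (compare \cite{rio}). Let $\{K_j\}_{j\in\mathbb Z}$ be i.i.d., with $\PP(K_0=k)$ proportional to $e^{-pk}k^{-p-1}$ for $k\ge1$. Set
\[
Y_t\eqdef\max\{e^{K_j}:\ j\le t<j+K_j\}.
\]
This process is stationary and ergodic, and $\E Y_0^p\le\E[K_0e^{pK_0}]<\infty$. Unless $j+K_j>n$ for some $j\le0$, the sequence $\{Y_t\}_{t\ge n}$ coincides with a function of $\{K_j\}_{j\ge1}$. Hence $\beta(n)\le2\sum_{l\ge n}\PP(K_0>l)$, which decreases geometrically.

Take a single state, $g_\theta(y)=\theta^{-1}e^{-y/\theta}$ and $S=y$. Let $\bar y\eqdef\E Y_0$ and $\Theta=[\bar y/2,2\bar y]$. Then $\bar\theta$ is the projection on $\Theta$, and $\cL=\{\bar y\}$.

Since $\E[(K_0e^{K_0})^p]=\infty$, the second Borel--Cantelli lemma gives
\[
\limsup_{j\to\infty}j^{-1/p}K_je^{K_j}=\infty\quad\text{a.s.}
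\]
The first gives $K_j\le\log j$ for large $j$. In both cases of the proposition, $\eps_t\asymp t^{-\alpha}$ with $0<\alpha\le1/p$. The $K_j$ observations starting at time $j$ are all at least $e^{K_j}$. For BOEM they meet at most two blocks when $j$ is large. For OEM, each has weight at least $cj^{-\alpha}$ at time $j+K_j-1$. In either case $S_n\ge cj^{-\alpha}K_je^{K_j}$ for some $n$ with $T_n\ge j$. Therefore $\theta_n=2\bar y$ infinitely often.\qed

\subsection{Proof of Theorem~\ref{th:particle}}

In this proof, $\pi_t$ and $B_t$ are the particle quantities, while $\Phi_t$ and $\hat S_n$ are defined as before from the parameters produced by the particle algorithm. It suffices to show that $S_n-\hat S_n\to0$ a.s. Indeed, the algorithm then has the form \eqref{eq:algo} with $r_n\to0$, relative to the exact recursion driven by the same parameters.

We have $S_n=\sum_{t\le T_n}w_{t,n}\Phi^N_{t|T_n}$, where $\Phi^N_{t|u}$ is the expectation of $S(X_{t-1},X_t,Y_t)$ under $\pi_u(\rd x_u)\prod_{l\le u}B_l(x_l,\rd x_{l-1})$. Fix an integer $k\ge1$ and rationals $K,h>0$. We use a local form of the usual telescoping decomposition of particle errors \cite{dds}. For $t>k$ and $|j-t|\le k$, let $\Phi_t^{[j]}$ be the same expectation under the law proportional to
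\[
\pi_j(\rd x_j)\prod_{l=t-k+1}^jB_l(x_l,\rd x_{l-1})\prod_{l=j+1}^{t+k}e^{\ip{\eta^{(l)}}{S(x_{l-1},x_l,Y_l)}}\lambda(\rd x_l).
\]
Lemma~\ref{lem:forget} gives $|\Phi_t^{[t-k]}-\Phi_t|\le C\rho^kV_t$. The particle backward kernels satisfy the same minorization as the exact ones, so $|\Phi_t^{[t+k]}-\Phi^N_{t|u}|\le C\rho^kV_t$ for $u\ge t+k$.

Since $\pi_{j-1}(\rd x)m_{\theta^{(j)}}(x,x')\lambda(\rd x')=\mathsf p_j(\rd x')B_j(x',\rd x)$, the laws with indices $j-1$ and $j$ differ only in that $\mathsf p_j$ is replaced by $\hat{\mathsf p}_j$. Integrating out all the coordinates except $x_j$, we get
\begin{equation}\label{eq:local}
\Phi_t^{[j]}-\Phi_t^{[j-1]}=\frac{\hat{\mathsf p}_j(f_1)}{\hat{\mathsf p}_j(f_0)}-\frac{\mathsf p_j(f_1)}{\mathsf p_j(f_0)}.
\end{equation}
Here $f_0(x_j)$ is $g_{\theta^{(j)}}(x_j,Y_j)$ times the integral of the two products above, and $f_1$ is the same with the factor $S(x_{t-1},x_t,Y_t)$ inserted.

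Let $\mathcal G_j$ be generated by $\bY$, the initial values and the particles up to time $j$. The functions $f_0,f_1$ are $\mathcal G_{j-1}$-measurable, except for their dependence on the vector $(\eta^{(j+1)},\dots,\eta^{(t+k)})$. On $\mathcal V_t\eqdef\{\max_{|l-t|\le k}V_l\le K\}$, they are bounded and Lipschitz in this vector, and $f_0$ is bounded below. This follows from \eqref{eq:exp} and the bounds on $m_\theta$, and the constants do not depend on $t$, $j$ or $x_j$.

Let $\mathcal E_{t,j}\in\mathcal G_j$ be the event that $\mathcal V_t$ holds and that the right-hand side of \eqref{eq:local} exceeds $h$ in norm for some value of the vector in $\B^{t+k-j}$. Hoeffding's inequality on a finite net gives
\[
\PP(\mathcal E_{t,j}|\mathcal G_{j-1})\le Ce^{-cN_j},
\]
with constants depending on $k,K,h$. For fixed $l$, the variables $\1_{\mathcal E_{t,t+l}}-\PP(\mathcal E_{t,t+l}|\mathcal G_{t+l-1})$ are bounded martingale differences. They are a.s.\ negligible by the last part of Lemma~\ref{lem:kc}, since $\sum\eps_t^q<\infty$ for some $q$ under either part of A\ref{A:mix}. As $N_t\to\infty$, we obtain $\sum_tw_{t,n}\1_{\mathcal E_{t,t+l}}\to0$.

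On $\mathcal V_t^c$ and on the events $\mathcal E_{t,j}$, use the trivial bound $|\Phi^N_{t|T_n}-\Phi_t|\le2V_t$, which is at most $2K$ on the latter. The indices $t\le k$ and $t>T_n-k$ contribute $o(1)$, because $w_{t,n}\to0$ for fixed $t$ and $\zeta_{T_n}\to0$. By Lemma~\ref{lem:avg},
\[
\limsup_n|S_n-\hat S_n|\le C\rho^k\E V_0+2kh+2\E[V_0\1_{\mathcal V_0^c}]\quad\text{a.s.},
\]
where $C$ does not depend on $k,K,h$. Let $h\to0$, then $K\to\infty$, then $k\to\infty$.\qed

\subsection{Proof of Theorem~\ref{th:rate}}

By A\ref{A:poly}, $\sum\eps_t^2<\infty$ and $\sum\E|r_n|^2<\infty$, so all of Section~\ref{sec:decomp} applies. Pathwise statements below hold a.s.\ on $\Omega_\star$. Write $X_n\simeq X'_n$ when $X_n-X'_n=O(T_n^{1/2-c})$ for some deterministic $c>0$.

We use repeatedly a consequence of Markov's inequality and the Borel--Cantelli lemma along $T=2^j$. If $X_T\ge0$ is nondecreasing and $\E X_T=O(T^b)$ with $b\geq0$, then $X_T=O(T^{b'})$ a.s.\ for every $b'>b$.

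Set $\eta_\star=\psi(\theta_\star)$, $s_\star=\bar S(\theta_\star)$, $x_n=S_n-s_\star$ and $\hat x_n=\hat S_n-s_\star$, with $S_0=\hat S_0=0$. By \eqref{eq:freeze} and Lemma~\ref{lem:avg}, $\limsup|x_n|\le C\E\,\omega_0(h)$ for every $h>0$. Thus $x_n\to0$.

\medskip
\textit{Step 1: linearization.} Let $\Psi\eqdef\mathrm D\psi(\theta_\star)$ and $J_c\eqdef-\nabla^2_\theta L(s_\star,\theta_\star)$. By \eqref{eq:EM}, $\theta_\star$ minimizes $\ell-L(s_\star,\cdot)$. Hence $J_c-J=\Psi^\top\mathrm D\bar S(\theta_\star)$ is positive semidefinite, and $J_c$ is positive definite. By the implicit function theorem, $\bar\theta$ is $C^2$ near $s_\star$, with derivative $\Upsilon\eqdef J_c^{-1}\Psi^\top$ at $s_\star$.

Let $\Gamma\eqdef\mathrm D\bar S(\theta_\star)\Upsilon$. It has the same nonzero eigenvalues as $\Upsilon\mathrm D\bar S(\theta_\star)=I-J_c^{-1}J$, and these lie in $[0,1)$. Therefore
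\begin{equation}\label{eq:lin}
\bar S(\bar\theta(s_\star+x))=s_\star+\Gamma x+O(|x|^2),\qquad\Upsilon(I-\Gamma)^{-1}=J^{-1}\Psi^\top.
\end{equation}

\textit{Step 2: rate of the iterates.} Choose a norm $|\cdot|_\Gamma$ and $\kappa_0>0$ such that $|\bar S(\bar\theta(s_\star+x))-s_\star|_\Gamma\le(1-\kappa_0)|x|_\Gamma$ for small $x$. The map $\psi\circ\bar\theta$ is Lipschitz near $s_\star$. For large $i$, \eqref{eq:window} and \eqref{eq:fine} thus give $M_i\le C\delta|x_{n_i}|+C\delta M_i+C\xi'_i$. For small $\delta$, we get $M_i\le C\delta|x_{n_i}|+C\xi'_i$, and then
\[
|x_{n_{i+1}}|_\Gamma\le\{1-\bar\gamma_i(\kappa_0-C\delta)\}|x_{n_i}|_\Gamma+C\xi'_i.
\]
Fix $\delta$ small enough for the factor in braces to be at most some $\varrho\in(0,1)$. From now on, constants may depend on $\delta$. With $y_i\eqdef\varrho^i+\sum_{j\le i}\varrho^{i-j}\xi'_j$, it follows that
\begin{equation}\label{eq:y}
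\max_{n_i\le n\le n_{i+1}}(|x_n|+|\hat x_n|)\le C_\star y_i.
\end{equation}

By A\ref{A:poly}, $\tau_n\le1/\eps_{T_n}\le CT_n^\alpha$, so that $T_n/T_{n-1}\to1$. Moreover $T_{n_i}^{1-\alpha}\asymp i$, and $W_i$ has at most $CT_{n_i}^\alpha$ elements. Fix $\nu\in(2,p)$, and bound the maximum in $\xi_i$ by the square root of the sum of the squares. Lemma~\ref{lem:fine} and A\ref{A:poly} then give $\|\xi'_i\|_\nu^2\le CT_{n_i}^{-\alpha}$, and hence $\|y_i\|_\nu^2\le CT_{n_i}^{-\alpha}$.

This has two consequences. First, $y_i=O(i^bT_{n_i}^{-\alpha/2})$ a.s.\ for any $b\in(1/\nu,1/2)$. Second, the sum of $|W_i|y_i^2$ over $T_{n_i}\le T$ has expectation $O(T^{1-\alpha})$. By \eqref{eq:y}, for some $c\in(0,1/2)$,
\begin{equation}\label{eq:tworates}
|x_n|+|\hat x_n|=O(T_n^{1/2-\alpha-c}),\qquad\sum_{k\le n}\tau_k(|x_{k-1}|^2+|x_k|^2)\simeq0.
\end{equation}

\textit{Step 3: summation by parts.} This step follows \cite{pj}. Let $\{b_k\}$ be positive and nondecreasing, with $b_k\le CT_k^\alpha$. Sum by parts and group the indices $k$ according to the dyadic interval containing $T_k$. The first part of \eqref{eq:tworates} then gives $\sum_{k\le n}b_k(\hat x_k-\hat x_{k-1})\simeq0$. Apply this with $b_k=1/\eps_{T_k}$, using \eqref{eq:hat}, and with $b_k=\tau_k$. Also,
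\[
\E\sum_{k\le n}\tau_k(|e_{k-1}|+|e_k|)\le C(T_n^{1-\alpha}+T_n^{1/2-c_0}),
\]
so $\hat x_k$ may be replaced by $x_k$ in the resulting sums. We obtain
\begin{equation}\label{eq:pj}
\sum_{t\le T_n}(\Phi_t-s_\star)\simeq\sum_{k\le n}\tau_kx_{k-1}\simeq T_n(\Sigma_n-s_\star).
\end{equation}

\textit{Step 4: freezing the parameter in the noise.} We show that
\begin{equation}\label{eq:equi}
\sum_{t\le T_n}\{\Phi_t-\ms(\eta^{(t)})\}\simeq\sum_{t\le T_n}\{\sS_t(\eta_\star)-s_\star\}.
\end{equation}
Consider $t\in(2^j,2^{j+1}]$ with $j$ large, and let $m\eqdef j^2$. Define
\[
f_t(\eta)\eqdef\sS_t(\eta)-\ms(\eta)-\sS_t(\eta_\star)+s_\star,\qquad h_t\eqdef\max_{|u-t|\le m}|\eta^{(u)}-\eta^{(t-m)}|.
\]
By \eqref{eq:freeze} and the Lipschitz property of $\ms$, the difference of the two summands in \eqref{eq:equi} equals $f_t(\eta^{(t-m)})$, up to an error of at most
\[
C\rho^mV_t+CU_t\min(1,U_th_t).
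\]
The terms $\rho^mV_t$ are a.s.\ summable over $t$. For the second term there are two cases.

If $\gamma_n\equiv1$, then $h_t=0$ unless $t$ is within $m$ of some $T_k$. There are $O(2^{j(1-\alpha)})$ such update times. The sum of the second term over $(2^j,2^{j+1}]$ thus has expectation $O(m2^{j(1-\alpha)})$.

If $p\ge3$, then \eqref{eq:hat} and the boundedness of $\{\hat S_k\}$ give
\[
h_t\le C_\star\sum_{k:\,|T_k-t|\le m}\Xi_k,\qquad\Xi_k\eqdef\sum_{u\in I_k}\eps_uV_u+|e_{k-1}|+|e_k|.
\]
We have $\|\Xi_k\|_3\le C(\gamma_k+T_k^{-1/2-c_0})$. By H\"older's inequality, the sum of $U_t^2\Xi_k$ over these pairs $(t,k)$ has expectation $O(m2^{j(1-\alpha)}+m2^{j(1/2-c_0)})$.

In both cases, the errors over $(2^j,2^{j+1}]$ add up to $O(2^{j(1/2-c)})$, by the Borel--Cantelli lemma.

It remains to sum $f_t(\eta^{(t-m)})$. Let $\upsilon_t\eqdef\eta^{(t-m)}$ if $|\eta^{(t-m)}-\eta_\star|\le t^{1/2-\alpha}$, and $\upsilon_t\eqdef\eta_\star$ otherwise. This variable is $\cF_{t-m}$-measurable. By \eqref{eq:tworates}, it equals $\eta^{(t-m)}$ for large $t$. With $\kappa=\min(1,p/2-1)$, \eqref{eq:modulus} gives
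\[
|f_t(\upsilon_t)|\le CU_t^{1+\kappa}t^{-\kappa(\alpha-1/2)},\qquad\text{so}\quad\|f_t(\upsilon_t)\|_2\le Ct^{-\kappa(\alpha-1/2)}.
\]
By Lemma~\ref{lem:max}(ii), the largest partial sum of $f_t(\upsilon_t)$ over $(2^j,2^{j+1}]$ has $\mathrm L_2$ norm $O(m2^{j(1/2-\kappa(\alpha-1/2))})$. The Borel--Cantelli lemma and summation over $j$ prove \eqref{eq:equi}.

\medskip
\textit{Step 5: conclusion.} By \eqref{eq:lin} and \eqref{eq:tworates}, $\sum_{t\le T_n}\{\ms(\eta^{(t)})-s_\star\}\simeq\Gamma\sum_{k\le n}\tau_kx_{k-1}$. Combining this with \eqref{eq:pj} and \eqref{eq:equi},
\[
T_n(I-\Gamma)(\Sigma_n-s_\star)\simeq\sum_{t\le T_n}\{\sS_t(\eta_\star)-s_\star\}.
\]
By Lemma~\ref{lem:max}(i), the right-hand side is $O(T_n^{5/8})$ a.s. A Taylor expansion of $\bar\theta$ and \eqref{eq:lin} then give
\[
T_n(\widetilde\theta_n-\theta_\star)\simeq J^{-1}\sum_{t\le T_n}Z_t,\qquad Z_t\eqdef\Psi^\top\{\sS_t(\eta_\star)-s_\star\}.
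\]
By \eqref{eq:tworates}, $\sum_{k\le n}\tau_k(\theta_k-\theta_\star)\simeq T_n\Upsilon(\Sigma_n-s_\star)$, so this sum has the same expansion.

Since $\nabla\phi(\theta_\star)=-\Psi^\top s_\star$, differentiating $\ell_T$ gives
\[
\nabla\ell_T(\theta_\star)=\Psi^\top\sum_{t\le T}(\Phi^{\chi,\eta_\star}_{t|0:T}-s_\star).
\]
By Lemma~\ref{lem:forget}, this differs from $\sum_{t\le T}Z_t$ by at most $C(U_0+U_T)$. That quantity is bounded in $\mathrm L_p$ and is $O(T^{1/p})$ a.s. This proves \eqref{eq:rate}.

Finally, the bounds \eqref{eq:mixingale} below show that the series
\[
O_t\eqdef\sum_{u>t}\E[Z_u|\cF_t]-\sum_{u\le t}(Z_u-\E[Z_u|\cF_t])
\]
converges in $\mathrm L_2$. The variables $D_t\eqdef Z_t+O_t-O_{t-1}$ are stationary, ergodic, square-integrable martingale differences; this is Gordin's decomposition. Hence $\mathcal I=\E[D_0D_0^\top]$. The martingale central limit theorem \cite[Theorem~3.2]{hh} states that $T^{-1/2}\sum_{t\le T}D_t$ converges stably to $\mathcal N(0,\mathcal I)$. As $\mathcal I$ is deterministic, the same limit holds conditionally on any event of positive probability, and in particular on $\Omega_\star$.\qed

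\appendix

\section{Technical results}\label{sec:tech}

We use Berbee's lemma \cite[Chapter~5]{rio} in the following form. Let $\mathcal A$ be a $\sigma$-field and $Z$ a random element of a Polish space. On an enlarged probability space, there is a copy $Z^*$ of $Z$, independent of $\mathcal A$, such that $\PP(Z^*\ne Z)$ is the $\beta$-mixing coefficient between $\mathcal A$ and $\sigma(Z)$. By iteration, a finite sequence can be coupled with independent copies of its terms, each differing from the original with probability at most the coefficient between that term and its predecessors.

\begin{lemma}\label{lem:kc}
Assume A\ref{A:steps}, that $\sum_t\eps_t^q<\infty$ for some $q>1$, and that $\beta(n)$ decreases geometrically. Let the $Z_t$ be functions of $\bY$ with $|Z_t|\le C\eps_t^{-\kappa}$ for some $\kappa\in[0,1)$, and $\sup_t\|Z_t\|_\nu<\infty$ for some $\nu>1$. Suppose that for each $k$, $Z_t$ is within $C\rho^k$ in $\mathrm L_1$ of a function of $Y_{t-k:t+k}$. Then $\{Z_t-\E Z_t\}$ is a.s.\ negligible.

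Under the same conditions on $\{\eps_t\}$, and without any mixing, every uniformly bounded sequence of martingale differences is a.s.\ negligible.
\end{lemma}

\begin{proof}
We may assume that the variables are real. Partition the positive integers into consecutive intervals $\mathcal J_i$ of total weight in $[1,2]$. An interval of total weight at most $2$ meets at most four of them, so it suffices to control the partial sums within each $\mathcal J_i$. Let $\bar\eps_i$ be the largest weight in $\mathcal J_i$. By monotonicity, $\bar\eps_{i+1}^{\,q-1}\le\sum_{t\in\mathcal J_i}\eps_t^q$, and so $\sum_i\bar\eps_i^{\,q-1}<\infty$.

Let $k\eqdef\lceil\bar\eps_i^{\,-(1-\kappa)/4}\rceil$, and replace $Z_t$ by $\E[Z_t|Y_{t-k:t+k}]$ on $\mathcal J_i$. Split $\mathcal J_i$ into residue classes modulo $3k$, and couple each class with independent variables $Z_t^*$. By H\"older's inequality,
\[
\E\sum_{t\in\mathcal J_i}\eps_t|Z_t-Z_t^*|\le C\big(\rho^k+\beta(k)^{1-1/\nu}\big).
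\]
Within a class, the terms $\eps_t(Z_t^*-\E Z_t)$ are bounded by $C\bar\eps_i^{\,1-\kappa}$, and so is the sum of their variances. Let $x\in(0,1]$. By Bernstein's maximal inequality, the probability that a partial sum in some class exceeds $x/(3k)$ in absolute value is at most
\[
Ck\exp\big(-cx^2\bar\eps_i^{\,-(1-\kappa)/2}\big).
\]
Both bounds are $O(\bar\eps_i^{\,q-1})$, and the Borel--Cantelli lemma proves the first claim. For bounded martingale differences, Azuma's maximal inequality gives the summable bound $2\exp(-cx^2/\bar\eps_i)$ directly.
\end{proof}

The next lemma is a mixingale inequality in the style of \cite{mcleish}, with a random parameter.

\begin{lemma}\label{lem:max}
Assume that $\beta(n)$ decreases geometrically, and let $2\le\nu<p$. Let $f_t(\eta)$ be functions of $\bY$, continuous in $\eta\in\B$, with $\E f_t(\eta)=0$ and $\|\sup_\eta|f_t(\eta)|\|_p\le C$. Suppose that for each $k$ there are functions $f_t^{(k)}(\eta)$ of $Y_{t-k:t+k}$, continuous in $\eta$, with $\|\sup_\eta|f_t(\eta)-f_t^{(k)}(\eta)|\|_p\le C\rho^k$.
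\begin{enumerate}[(i)]
\item If $\upsilon$ is $\cF_u$-measurable and the $a_t$ are deterministic, then
\[
\Big\|\max_{v\le u+N}\Big|\sum_{t=u+1}^va_tf_t(\upsilon)\Big|\Big\|_\nu\le C\Big(\sum_{t=u+1}^{u+N}a_t^2\Big)^{1/2}.
\]
\item If each $\upsilon_t$ is $\cF_{t-m}$-measurable, with $m\ge1$, then
\[
\Big\|\max_{v\le u+N}\Big|\sum_{t=u+1}^vf_t(\upsilon_t)\Big|\Big\|_2\le Cm\Big(\sum_{t=u+1}^{u+N}\|f_t(\upsilon_t)\|_2^2\Big)^{1/2}+CNe^{-cm}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le t$, let $\upsilon$ be $\cF_j$-measurable, and take $k=\lfloor(t-j)/2\rfloor$. Since $\mathcal H$ is independent of $\bY$, Berbee's lemma gives a copy of $Y_{t-k:t+k}$ which is independent of $\cF_j$ and differs from the original with probability at most $\beta(k)$. Evaluated at this copy, $f_t^{(k)}(\upsilon)$ has conditional expectation $O(\rho^k)$ given $\cF_j$. By H\"older's inequality, using the copy costs at most $C\beta(k)^{1/\nu-1/p}$ in $\mathrm L_\nu$. Also, $f_t^{(l)}(\upsilon)$ is $\cF_{t+l}$-measurable for $l\ge0$. Therefore
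\begin{equation}\label{eq:mixingale}
\big\|\E[f_t(\upsilon)|\cF_j]\big\|_\nu\le Ce^{-c(t-j)},\qquad\big\|f_t(\upsilon)-\E[f_t(\upsilon)|\cF_{t+l}]\big\|_\nu\le Ce^{-cl}.
\end{equation}

Let $P_j\eqdef\E[\cdot|\cF_j]-\E[\cdot|\cF_{j-1}]$. For (i), write $f_t(\upsilon)=\E[f_t(\upsilon)|\cF_u]+\sum_{j>u}P_jf_t(\upsilon)$. By \eqref{eq:mixingale}, $\|P_jf_t(\upsilon)\|_\nu\le Ce^{-c|t-j|}$ for $j>u$. For fixed $l$, the terms $a_tP_{t+l}f_t(\upsilon)\1_{t+l>u}$ are martingale differences. By the inequalities of Doob and Burkholder, their largest partial sum has $\mathrm L_\nu$ norm at most $Ce^{-c|l|}(\sum a_t^2)^{1/2}$. Sum over $l$, and bound the remaining term $C\sum_t|a_t|e^{-c(t-u)}$ by the Cauchy--Schwarz inequality.

For (ii), \eqref{eq:mixingale} shows that $f_t(\upsilon_t)$ equals $\sum_{l=-m+1}^mP_{t+l}f_t(\upsilon_t)$ up to an error $Ce^{-cm}$ in $\mathrm L_2$. Apply Doob's inequality for each of the $2m$ values of $l$.
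\end{proof}

\end{document}
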